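# Broad Infinity and the prime ideal theorem without uncountable regular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** P. B. Levy proposed Broad Infinity as a choice-free form of "Ord is Mahlo" and asked three questions about its strength over ZF. We answer all three. From a Mahlo limit of strongly compact cardinals we build a model of ZF + Broad Infinity in which every limit ordinal has cofinality ω. The model also satisfies the Boolean prime ideal theorem. A variant shows that Broad Infinity does not imply Mahlo's principle even if all successor cardinals are regular. In ZF we prove that Broad Infinity is equivalent to its hereditary version.

## 1. Introduction

Let $F:V\to V$ be a class function. Let $\mathrm{Br}(F)$ be the least class $X$ that contains $\emptyset$ and contains $\langle x,y\rangle$ whenever $x\in X$ and $y:F(x)\to X$. Define $H(F)$ in the same way, with $\langle x,\operatorname{ran}y\rangle$ in place of $\langle x,y\rangle$. Both classes are definable in ZF by recursion on rank. We consider four principles.

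- *Broad Infinity:* every $\mathrm{Br}(F)$ is a set.
- *Mahlo's principle:* every club class contains a regular cardinal.
- *Blass's axiom:* there is a proper class of regular cardinals.
- *BPI:* every nontrivial Boolean algebra has an ultrafilter.

Levy [L] proved that Mahlo's principle implies Broad Infinity, and that the converse holds under the axiom of choice or its weakening WISC. He designed Broad Infinity so that, without choice, it should not imply the existence of an uncountable regular cardinal. Whether it meets this requirement was left open. His closing questions are:

1. Is ZF + Broad Infinity consistent with there being no uncountable regular cardinal?
2. Does ZF + Broad Infinity + Blass's axiom prove Mahlo's principle?
3. Does ZF + Broad Infinity prove that every $H(F)$ is a set?

### Results

The answers are yes, no and yes, the first two relative to large cardinals. In ZF, call an uncountable cardinal $\delta$ *inaccessible* if no $V_\beta$ with $\beta<\delta$ maps cofinally into $\delta$.

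**Theorem A.** *Assume ZFC, and let $\delta$ be a Mahlo cardinal that is a limit of strongly compact cardinals. There is a symmetric extension $N$ such that*
$$V_\delta^N\models \mathrm{ZF}+\text{Broad Infinity}+\mathrm{BPI}+\text{“every limit ordinal has cofinality }\omega\text{”}.$$
*In $N$, the cardinal $\delta$ is inaccessible and is the least uncountable regular cardinal. If $\delta$ is measurable in $V$, it carries a normal measure in $N$.*

**Theorem B.** *Under the same hypothesis there is a symmetric extension $N$ such that $V_\delta^N$ satisfies ZF, Broad Infinity, BPI and "every successor cardinal is regular", while a parameter-free instance of Mahlo's principle fails in it.*

In both theorems, Replacement and Broad Infinity hold for all subsets of $V_\delta^N$ in $N$. So it does not matter whether class variables are allowed, as they are in [L].

A *ladder* on a limit ordinal $\lambda$ is a cofinal subset of order type less than $\lambda$. A *ladder system* on a set of limit ordinals is a function choosing a ladder on each member. Clubs are taken to consist of limit ordinals.

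**Theorem C.** *Over ZF, the following schemes are equivalent.*

1. *Broad Infinity.*
2. *Every $H(F)$ is a set.*
3. *For every club class $C$ there is $\theta$ such that $C\cap\theta$ has no ladder system.*

### Previous results

Gitik [G] obtained a model of ZF without uncountable regular cardinals from a proper class of strongly compact cardinals. Adkisson and Ben-Neria [AB] obtained one from choiceless large cardinals. Goldberg and Sargsyan [GS] reduced the hypothesis to a Woodin limit of Woodin cardinals. To my knowledge, no such model was known to satisfy either Broad Infinity or BPI. Theorem A gives both, from a stronger hypothesis.

The least measurable cardinal was known to be consistently:

- the least uncountable regular cardinal and a successor [ADK];
- the least inaccessible, with choice holding below it [GHK];
- the least uncountable regular cardinal and equal to $\Theta$, where $V_\Theta$ does not satisfy ZF [MRT].

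In Theorem A it is both inaccessible and the least uncountable regular cardinal.

I do not claim that the hypothesis is optimal. Corollary 2.1 shows that some hypothesis beyond $L$ is necessary.

### Method

By Theorem C, we must singularize stationarily many regular limits of strongly compact cardinals, while preventing their ladders from being chosen simultaneously.

From [G] we take finite-support tree forcing, and the idea of letting one generic sequence select the ultrafilters for another. We use finite products of ultrafilters as in [AB]. We add two ingredients. At a regular limit of strongly compact cardinals, the generic sequence selects *its own* increasingly complete ultrafilters. Such a forcing need not be homogeneous, so we add a densely ordered family of copies of each sequence and let the symmetries move the copies.

These symmetries also yield BPI, by a Ramsey argument in the tradition of Halpern [H] and Halpern–Lévy [HL]. We use standard facts about forcing and symmetric extensions from [J].

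## 2. Broad Infinity and ladders

This section is in ZF.

**Proof of Theorem C.** *(3) implies (1) and (2).* Let $\aleph^*(X)$ be the least ordinal that is not the image of a subset of $X$. Given $F$, let $C$ be the class of limit ordinals $\lambda$ such that
$$F(x)\in V_\lambda\quad\text{and}\quad \aleph^*(F(x)\times\tau)<\lambda\qquad\text{for all }x\in V_\lambda,\ \tau<\lambda .$$
It is club by Replacement.

Let $Z$ be $\mathrm{Br}(F)$ or $H(F)$. A nonempty $z\in Z$ is a pair with first component $x\in Z$. Let $Y\subseteq Z$ be the range of its second component in the first case, and the second component itself in the second. Then $Y$ is an image of $F(x)$. Moreover $x$ and all members of $Y$ have smaller rank than $z$.

For $\lambda\in C$ and $z\in Z\setminus V_\lambda$, define a ladder $A(z,\lambda)$ on $\lambda$ by recursion on the rank of $z$.

- If $x\notin V_\lambda$, put $A(z,\lambda)=A(x,\lambda)$.
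- If $x\in V_\lambda$ and $Y\subseteq V_\lambda$, take the set of ranks of members of $Y$. It is cofinal in $\lambda$, since otherwise $z\in V_\lambda$. It is an image of $F(x)$, so it is a ladder.
- Otherwise let $\tau$ be the least order type of the ladders $A(w,\lambda)$, for $w\in Y\setminus V_\lambda$. Take the union of those of order type $\tau$. Their increasing enumerations show that this union is an image of a subset of $F(x)\times\tau$. So it is a ladder.

Take $\theta$ such that $C\cap\theta$ has no ladder system. Any $z\in Z\setminus V_\theta$ would give one, namely $\lambda\mapsto A(z,\lambda)$. Hence $Z\subseteq V_\theta$.

*If (3) fails, then (1) and (2) fail.* Suppose every initial segment of the club $C$ has a ladder system. Let $F(x)$ be the least member of $C$ greater than the rank of $x$. Fix $\theta$ and a ladder system $\langle A_\lambda\rangle$ on $C\cap\theta$. We define $b_\beta\in\mathrm{Br}(F)$ of rank at least $\beta$, for $\beta<\theta$.

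Put $b_0=\emptyset$. For $\beta>0$:

- if $\beta\in C$, let $A=A_\beta$ and $\gamma=\operatorname{otp}A$;
- if $\beta\notin C$, let $A=\beta$ and $\gamma=\sup(C\cap\beta)$.

In both cases $\gamma<\beta$ and $\operatorname{otp}A\le F(b_\gamma)$. Let $y$ be the function on $F(b_\gamma)$ that lists $\langle b_\eta:\eta\in A\rangle$ and then takes the value $\emptyset$. Put $b_\beta=\langle b_\gamma,y\rangle$. Its rank exceeds every $\eta\in A$, so is at least $\beta$.

As $\theta$ was arbitrary, $\mathrm{Br}(F)$ is a proper class. The same recursion with $\operatorname{ran}y$ shows that $H(F)$ is a proper class. ∎

**Corollary 2.1.** *ZF + Broad Infinity is equiconsistent with ZFC + Mahlo's principle. If Broad Infinity holds and Mahlo's principle fails, then $0^\#$ exists.*

*Proof.* Mahlo's principle clearly implies (3). Conversely, under (3) every club class has a member that is regular in $L$, since otherwise we could choose the $<_L$-least ladders. So $L$ satisfies Mahlo's principle.

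If Mahlo's principle fails, there is a club of singular cardinals. Take a member $\lambda$ that is regular in $L$, and a ladder $a$ on $\lambda$. In the ZFC model $L[a]$, the singular cardinal $\lambda$ is regular in $L$. Jensen's covering theorem gives $0^\#$. ∎

## 3. The symmetric extension

Work in $V\models\mathrm{ZFC}$. Let $\delta$ be an inaccessible limit of strongly compact cardinals. Let $K$ be the set of strongly compact cardinals below $\delta$, and let $\kappa_0=\min K$. For $\kappa\in K$, every regular $\alpha\ge\kappa$ carries a $\kappa$-complete uniform ultrafilter.

### Filters

For each infinite regular $\alpha<\delta$, define a regular cardinal $\nu(\alpha)\le\alpha$ and filters $U(\alpha,\xi)$ on $\alpha$, for $\xi<\nu(\alpha)$.

- If $\alpha<\kappa_0$, let $\nu(\alpha)=\alpha$ and $U(\alpha,\xi)=\{\alpha\}$.
- If $K\cap(\alpha+1)$ has a largest element $\kappa$, let $\nu(\alpha)=\alpha$. Let $U(\alpha,\xi)$ be a fixed $\kappa$-complete uniform ultrafilter.
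- Otherwise let $\lambda=\sup(K\cap\alpha)$ and $\nu(\alpha)=\operatorname{cf}\lambda$. Choose an increasing sequence $\langle\mu_\xi:\xi<\nu(\alpha)\rangle$ in $K$, cofinal in $\lambda$. Let $U(\alpha,\xi)$ be a $\mu_\xi$-complete uniform ultrafilter.

Every set in $U(\alpha,\xi)$ is unbounded in $\alpha$. Moreover:

> $(*)$ If $\kappa\in K$ and $\kappa\le\alpha$, then $U(\alpha,\xi)$ is a $\kappa$-complete ultrafilter for all sufficiently large $\xi<\nu(\alpha)$.

Fix a set $S$ of infinite regular cardinals below $\delta$ that is closed under $\nu$. Its members will receive cofinality $\omega$.

### Indices

For $\alpha\in S$ let $E_\alpha$ be the ordered field $\mathbb Q(x_\xi:\xi<\alpha)$, where each $x_\xi$ exceeds the field generated by its predecessors. It has size $\alpha$, and each nonempty open interval has cofinality $\alpha$. Every finite increasing partial map extends, piecewise linearly, to an order automorphism.

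An *index* is a sequence
$$i=\langle(\alpha_0,r_0),\dots,(\alpha_k,r_k)\rangle$$
with $\alpha_l\in S$, $r_l\in E_{\alpha_l}$, $\nu(\alpha_0)=\alpha_0$, and $\alpha_l=\nu(\alpha_{l+1})<\alpha_{l+1}$ for $l<k$. Its *type* is $\operatorname{tp}(i)=\alpha_k$. If $k=0$, it is a *root*. Otherwise its *parent* is obtained by deleting the last entry.

The *clock* of $i$ is $i$ itself if $i$ is a root, and its parent otherwise. In both cases the clock has type $\nu(\operatorname{tp}(i))$.

Let $I$ be the set of indices, ordered lexicographically with initial segments first. There are exactly $\alpha$ indices of each type $\alpha\in S$. For $a\subseteq I$, write $a_{<\kappa}$ for the set of its members of type less than $\kappa$.

A *closed set* is a **finite** subset of $I$ closed under parents. The letters $d,e$ always denote closed sets. Indices are *siblings* if they differ at most in their last field element. A closed set $d$ cuts each class of siblings into finitely many open intervals, called *$d$-cells*. These partition $I\setminus d$.

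An *isomorphism* between subsets of $I$ is a bijection preserving types, the order and the initial-segment relation. Let $\mathcal G$ be the automorphism group of $I$, and let $\operatorname{fix}(d)$ be the pointwise stabilizer of $d$.

**Lemma 3.1.**
(a) *Every isomorphism between closed sets extends to an element of $\mathcal G$.*
(b) *If $d\subseteq e\cap e'$, some $\pi\in\operatorname{fix}(d)$ satisfies $\pi[e]\cap e'=d$.*

*Proof.* For (a), extend level by level, using an order automorphism of $E_\alpha$ on each class of siblings. For (b), consider the members of $e\setminus d$ that are roots or have their parent in $d$. Move them within their $d$-cells to indices outside $e'$, preserving order, and carry their descendants along. Since $e'$ is closed, the descendants also land outside $e'$. Apply (a). ∎

### Conditions

For finite $a\subseteq I$ put $X_a=\prod_{i\in a}\operatorname{tp}(i)$. A *stem on $e$* is an element of $\mathrm{St}(e)=X_e^{<\omega}$. We also regard a stem $t$ of length $n$ as its family of columns $t_i\in\operatorname{tp}(i)^n$. We write $t|d$ for restriction of coordinates and $t{\restriction}m$ for an initial segment.

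For $t\in\mathrm{St}(e)$ and $i\in e$, let $U_{i,t}=U(\operatorname{tp}(i),\xi)$. Here $\xi$ is the largest entry of $t$ in the column of the clock of $i$, or $0$ if $t$ is empty.

For $a=\{i_1<\dots<i_k\}\subseteq e$, let $W^a_t$ be the Fubini product filter on $X_a$:
$$Z\in W^a_t\iff \forall^{U_{i_1,t}}x_1\cdots\forall^{U_{i_k,t}}x_k\ \ (x_1,\dots,x_k)\in Z .$$
The quantifier $\forall^U$ means "for a set of values belonging to $U$". Put $W_t=W^e_t$. Deleting vacuous quantifiers gives
$$Z\in W_t^a\iff\{x\in X_e:x|a\in Z\}\in W_t. \tag{1}$$
For closed $d\subseteq e$ we have $W^d_t=W_{t|d}$, because $d$ contains the clocks of its members.

A *condition* is a triple $p=(e_p,s_p,T_p)$ such that:

- $e_p$ is closed and $s_p\in T_p\subseteq\mathrm{St}(e_p)$;
- every member of $T_p$ extends $s_p$, and $T_p$ is closed under initial segments of length at least $|s_p|$;
- $\{x:t^\frown x\in T_p\}\in W_t$ for every $t\in T_p$.

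We call $e_p$ the domain and $s_p$ the stem. Put $q\le p$ if $e_q\supseteq e_p$ and $t|e_p\in T_p$ for all $t\in T_q$. This defines the forcing $\mathbb P$.

For $t\in T_p$, let $p_t\le p$ be the part of $p$ above $t$, with stem $t$. For $d\subseteq e_p$, let
$$p|d=(d,\ s_p|d,\ \{t|d:t\in T_p\}).$$
By (1) this is a condition, and $p\le p|d$.

**Lemma 3.2.** *If $s_p$ and $s_q$ have the same length and agree on $e_p\cap e_q$, then $p$ and $q$ have a common extension whose stem is their columnwise union.*

*Proof.* Take the stems $t$ on $e_p\cup e_q$ with $t|e_p\in T_p$ and $t|e_q\in T_q$. By (1), the successor set of such a $t$ is an intersection of two members of $W_t$. ∎

In particular, we can enlarge the domain of a condition and fill the new columns of its stem arbitrarily. Also, $\mathbb P$ is $\delta$-cc. Indeed, among $\delta$ conditions there are $\delta$ whose domains form a $\Delta$-system, and there are fewer than $\delta$ stems on its root.

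Let $G$ be generic. The stems in $G$ give sequences $g_i\in\operatorname{tp}(i)^\omega$. By (1) and density, **each $g_i$ is cofinal in $\operatorname{tp}(i)$**. Write $g^n_e$ for the stem with columns $g_i{\restriction}n$, $i\in e$. If $p\in G$, then $g^n_{e_p}\in T_p$ for all $n\ge|s_p|$. Thus:
$$\text{if }p\in G\text{ and }n\ge|s_p|,\text{ then }p\text{ has an extension with stem }g^n_{e_p}. \tag{2}$$

### Symmetry

The group $\mathcal G$ preserves types, clocks and the order of the Fubini products, so it acts on $\mathbb P$. The subgroups $\operatorname{fix}(e)$ generate a normal filter. Let $N$ be the resulting symmetric extension. Then $V\subseteq N\subseteq V[G]$ and $N\models\mathrm{ZF}$.

A hereditarily symmetric name is *supported by $e$* if $\operatorname{fix}(e)$ fixes it. A set in $N$ is supported by $e$ if it has such a name. Each $g_i$ with $i\in e$ is supported by $e$. So is every set definable in $N$ from ground-model parameters and sets supported by $e$.

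**Lemma 3.3.** *If $p\Vdash\varphi$, and $d\subseteq e_p$ supports all names in $\varphi$, then $p|d\Vdash\varphi$.*

*Proof.* Suppose $q\le p|d$ forces $\neg\varphi$. By Lemma 3.1(b) we may assume $e_q\cap e_p=d$. Choose $t\in T_p$ with $t|d=s_q|d$. Then $p_t$ and $q$ are compatible by Lemma 3.2, a contradiction. ∎

## 4. What a finite support can add

The first lemma says that coordinates of large type contribute nothing to a coloring with few colors.

**Lemma 4.1.** *Let $\kappa\in K$ and $d=e_{<\kappa}$. Let $c:\mathrm{St}(e)\to Y$ be in $V$, with $|Y|<\kappa$. There is $f:\mathrm{St}(d)\to Y$ in $V$ such that $c(g^n_e)=f(g^n_d)$ for all sufficiently large $n$.*

*Proof.* We argue by density below a condition $p$ with $e_p\supseteq e$. Extend its stem until the clock of every $i\in e\setminus d$ has an entry beyond the threshold given by $(*)$. Put $s=s_p|e$. Then $W_t^{e\setminus d}$ is a $\kappa$-complete ultrafilter for **every** $t\in\mathrm{St}(e)$ extending $s$.

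For all such $t$ simultaneously, define $f_t(u)\in Y$ by recursion on the length of $u\in\mathrm{St}(d)$. Put $f_t(\emptyset)=c(t)$. For $a\in X_d$, let $f_t(a^\frown u)$ be the value taken $W^{e\setminus d}_t$-almost everywhere by
$$b\longmapsto f_{t^\frown(a\cup b)}(u).$$
This value exists because $|Y|<\kappa$. Since also $|\mathrm{St}(d)|<\kappa$, the set
$$B_t=\{b\in X_{e\setminus d}:\ f_{t^\frown(a\cup b)}(u)=f_t(a^\frown u)\text{ for all }a,u\}$$
belongs to $W_t^{e\setminus d}$.

Let $T$ be the tree above $s$ in which the successors of $t$ are all $t^\frown(a\cup b)$ with $a\in X_d$ and $b\in B_t$. By (1), $(e,s,T)$ is a condition, and by Lemma 3.2 it is compatible with $p$. If $s^\frown w\in T$, repeated use of the definition of $B_t$ gives
$$c(s^\frown w)=f_{s^\frown w}(\emptyset)=f_s(w|d).$$
So this condition forces the conclusion for any $f$ with $f((s|d)^\frown u)=f_s(u)$. ∎

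**Lemma 4.2.** *Let $\kappa\in K$. In $V$, let $\Sigma$ be a set of fewer than $\kappa$ hereditarily symmetric names, each with a chosen support $d_\sigma\subseteq I_{<\kappa}$. Put*
$$Z=\{(\sigma,u):\sigma\in\Sigma,\ u\in\mathrm{St}(d_\sigma)\}.$$
*Let $x\in N$ be supported by $e$, and let $d=e_{<\kappa}$. There is $f:\mathrm{St}(d)\to\mathcal P(Z)$ in $V$ such that, for all $\sigma\in\Sigma$,*
$$\sigma^G\in x\iff(\sigma,g^n_{d_\sigma})\in f(g^n_d)\text{ for all sufficiently large }n .$$

*Proof.* Let $\dot x$ be a name for $x$ supported by $e$. For $t\in\mathrm{St}(e)$, let $c(t)$ consist of those $(\sigma,u)\in Z$ for which some condition $q$ forces $\sigma\in\dot x$ and satisfies
$$e_q=e\cup d_\sigma,\qquad s_q|e=t,\qquad s_q|d_\sigma=u.$$

Fix $\sigma$. By Lemma 3.3, some $p\in G$ with domain $e\cup d_\sigma$ decides $\sigma\in\dot x$. If the decision is positive, (2) gives $(\sigma,g^n_{d_\sigma})\in c(g^n_e)$ for all large $n$. If it is negative, (2) and Lemma 3.2 give $(\sigma,g^n_{d_\sigma})\notin c(g^n_e)$ for all large $n$.

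Since $\kappa$ is inaccessible in $V$, we have $|\mathcal P(Z)|<\kappa$ there. Apply Lemma 4.1 to $c$. ∎

Taking $\Sigma$ to consist of check names gives the following.

**Corollary 4.3.** *If $\kappa\in K$ and a bounded subset $x$ of $\kappa$ is supported by $e$, then $x$ is supported by $e_{<\kappa}$ and belongs to $V[\langle g_i:i\in e_{<\kappa}\rangle]$.*

**Proposition 4.4.** *$\delta$ is inaccessible in $N$. Hence $V_\delta^N$ satisfies ZF, with Replacement for all functions in $N$.*

*Proof.* By the chain condition, $\delta$ is regular in $V[G]$. It suffices to show by induction that $|V_\beta^N|<\delta$ in $V[G]$ for all $\beta<\delta$. Limit steps follow from regularity.

Suppose this holds for $\beta$. By the chain condition there is a set $\Sigma\in V$ of fewer than $\delta$ hereditarily symmetric names with $V^N_\beta\subseteq\{\sigma^G:\sigma\in\Sigma\}$. Choose supports for them, and choose $\kappa\in K$ so large that Lemma 4.2 applies. Every $x\in V^N_{\beta+1}$ is then determined in $V[G]$ by a pair $(d,f)\in V$ as in that lemma. There are at most $\kappa$ such pairs. ∎

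For $\alpha<\delta$, let $\alpha^*$ be the least member of $K$ greater than $\alpha$.

**Lemma 4.5.** *Let $\alpha<\delta$ be regular and uncountable in $V$. If no member of $e$ has type in $[\alpha,\alpha^*)$, then $e$ supports no ladder on $\alpha$.*

*Proof.* By Corollary 4.3, such a ladder would be supported by $d=e_{<\alpha^*}=e_{<\alpha}$. So would its increasing enumeration $h:\gamma\to\alpha$, where $\gamma<\alpha$. Take a name $\dot h$ supported by $d$.

For $\xi<\gamma$ and $u\in\mathrm{St}(d)$, conditions with domain $d$ and stem $u$ force at most one value for $\dot h(\xi)$, by Lemma 3.2. Every value of $h$ arises in this way, by Lemma 3.3. As $|\gamma\times\mathrm{St}(d)|<\alpha$ in $V$, these values are bounded in $\alpha$, a contradiction. ∎

Let $R$ be the set of $\alpha<\delta$ that are regular in $V$ and are limit points of $K$. The intervals $[\alpha,\alpha^*)$, for $\alpha\in R$, are pairwise disjoint. A support for a ladder system supports each of its ladders. Since supports are finite, Lemma 4.5 gives:

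**Proposition 4.6.** *The domain of a ladder system in $N$ contains only finitely many members of $R$.*

## 5. The prime ideal theorem

We first find a nonprincipal ultrafilter on $\omega$ in $N$. For an arbitrary Boolean algebra, we then construct invariant approximations to an ultrafilter, one for each length of stem, and take their limit.

### An ultrafilter on ω

The next proof uses the homogenization in Harrington's proof of the Halpern–Läuchli theorem; see [D]. Ransom [R] applied that method to BPI in generalized Cohen models.

**Lemma 5.1.** *In $N$ there is a nonprincipal ultrafilter on $\omega$.*

*Proof.* Put $S_0=S\cap\kappa_0$ and $I_0=I_{<\kappa_0}$. For a set $J$ whose elements have types in $S_0$, let $Q(J)$ consist of the finite partial functions $q$ on $J$ with $q(j)\in\operatorname{tp}(j)^{<\omega}$. Order it by coordinatewise extension.

The members of $I_0$ are roots with trivial filters. So the projection of any $T_p$ to these coordinates is the full tree above its stem. It follows by density that
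$$G_0=\{q\in Q(I_0):q(i)\subseteq g_i\text{ for all }i\in\operatorname{dom}q\}$$
is $Q(I_0)$-generic. By Corollary 4.3, the subsets of $\omega$ in $N$ are exactly those having a $Q(d)$-name for some finite $d\subseteq I_0$.

Work in $V$. A *pattern* is a pair $(q,\tau)$, where $q\in Q(J)$ and $\tau\subseteq\{\check n:n<\omega\}\times Q(\operatorname{dom}q)$ is a name for a subset of $\omega$. Let $\tau^c$ be a name of the same form for its complement. A type-preserving injection on $\operatorname{dom}q$ carries a pattern to a *copy* of it.

Call a set $\Phi$ of patterns *consistent* if, for any finitely many copies $(q_l,\tau_l)$ of members of $\Phi$, every common extension of the $q_l$ forces $\bigcap_l\tau_l$ to be infinite. Each instance involves only finitely many coordinates. So it does not matter in which $J$ the copies are taken, provided each type occurs infinitely often.

By Zorn's lemma, fix a maximal consistent set $\Phi$ of patterns over $I_0$. It is closed under copies in $I_0$.

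**Claim.** *For every pattern $(p,\tau)$ over $I_0$ there is $q\le p$ such that $(q,\tau)\in\Phi$ or $(q,\tau^c)\in\Phi$.*

Let $\operatorname{dom}p=\{j_0,\dots,j_{k-1}\}$. Extending $p$, assume that the sequences $p(j_l)$ are pairwise incomparable. Put $\Lambda=\beth_\omega(\kappa_0)^+$ and $J=S_0\times\Lambda$. By consistency, and choice in the extension, there is a $Q(J)$-name $\dot U$ for a nonprincipal ultrafilter on $\omega$ such that $q'\Vdash\tau'\in\dot U$ for every copy $(q',\tau')$ in $J$ of a member of $\Phi$.

For $a=\{a_0<\dots<a_{k-1}\}\subseteq\Lambda$, let $h_a(j_l)=(\operatorname{tp}(j_l),a_l)$. Choose $p_a\le h_a(p)$ deciding $h_a(\tau)\in\dot U$. List $\operatorname{dom}p_a$ without repetition as $\langle\xi(a,m):m<n_a\rangle$, beginning with $h_a(j_0),\dots,h_a(j_{k-1})$.

By the Erdős–Rado theorem, followed by Ramsey's theorem, there is $H\subseteq\Lambda$ of order type $\omega$ such that, for $a,b\in[H]^k$:

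- the decision, the number $n_a$, and the sequence $\langle p_a(\xi(a,m)):m<n_a\rangle$ do not depend on $a$;
- whether $\xi(a,m)=\xi(b,m')$ depends only on $m,m'$ and the relative order of the entries of $a$ and $b$.

Put $q(j_l)=p_a(h_a(j_l))$ for any $a\in[H]^k$. Assume the decision is positive; otherwise replace $\tau$ by $\tau^c$.

Let $H_0<\dots<H_{k-1}$ be finite subsets of $H$, each of size at least three. We show that the $p_a$, for $a\in\prod_lH_l$, agree on their common domains. Suppose $\xi(a,m)=\xi(b,m')$. Choose $a',b',c'$ in the product so that $a'_l,b'_l,c'_l$ is increasing, constant or decreasing according as $a_l<b_l$, $a_l=b_l$ or $a_l>b_l$. The pairs $(a',b')$, $(a',c')$ and $(b',c')$ all have the same relative order as $(a,b)$. Hence
$$\xi(b',m')=\xi(a',m)=\xi(c',m')=\xi(b',m).$$
So $m=m'$, and the values agree. Thus the union $p^*$ of these $p_a$ is a condition. It takes the value $q(j_l)$ throughout $\{\operatorname{tp}(j_l)\}\times H_l$.

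Suppose $\Phi\cup\{(q,\tau)\}$ is inconsistent. Then there are copies of $(q,\tau)$ under maps $f_1,\dots,f_m$, finitely many copies of members of $\Phi$, and a common extension $r$ of their conditions that forces the intersection of their names to be finite. The sets $D_l=\{f_1(j_l),\dots,f_m(j_l)\}$ are pairwise disjoint, because the $q(j_l)$ are incomparable.

Take the $H_l$ above of size at least $\max(m,3)$. Choose a type-preserving injection $\phi:\operatorname{dom}r\to J$ that sends $D_l$ into $\{\operatorname{tp}(j_l)\}\times H_l$ and sends all other points outside $\operatorname{dom}p^*$. Then $\phi(r)$ is compatible with $p^*$, and each $\phi\circ f_i$ equals $h_a$ for some $a\in\prod_lH_l$. A common extension forces finitely many members of $\dot U$ to have finite intersection. This contradiction, together with maximality of $\Phi$, proves the claim.

Now put
$$\mathcal U=\{\tau^{G_0}:(q,\tau)\in\Phi,\ q\in G_0\}.$$
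Finite intersections of its members are infinite. By the claim and genericity, it contains $x$ or $\omega\setminus x$ for every $x\subseteq\omega$ in $N$. Its canonical name is $\mathcal G$-invariant, since $\Phi$ is closed under copies, and the names of its members have finite supports. So $\mathcal U\in N$. ∎

### Arbitrary Boolean algebras

**Theorem 5.2.** *$N\models\mathrm{BPI}$.*

*Proof.* Let $B\in N$ be a nontrivial Boolean algebra, with a name $\dot B$ supported by $d$. Put $\Gamma=\operatorname{fix}(d)$. Let $\Sigma\in V$ be a $\Gamma$-invariant set of hereditarily symmetric names that includes a name for each element of $B$. Write $b^1=b$ and $b^0=\neg b$.

In $V$ we shall define $v(\sigma,t)\in\{0,1\}$ whenever $\sigma\in\Sigma$, the set $e\supseteq d$ supports $\sigma$, and $t\in\mathrm{St}(e)$. It will have three properties.

1. If $d\subseteq e'\subseteq e$ and $e'$ supports $\sigma$, then $v(\sigma,t)=v(\sigma,t|e')$.
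2. If $\pi\in\Gamma$, then $v(\pi\sigma,\pi t)=v(\sigma,t)$.
3. If $e$ supports $\sigma_1,\dots,\sigma_m$, then no condition with domain $e$ and stem $t$ forces: "$\dot B$ is a nontrivial Boolean algebra containing the $\sigma_j$, and $\bigwedge_j\sigma_j^{v(\sigma_j,t)}=0$".

**Construction of $v$.** Fix $s\in\mathrm{St}(d)$, of length $n$. We treat all $t$ with $t|d=s$.

Choose $\chi\in\prod_{i\in I}\operatorname{tp}(i)^n$ agreeing with $s$ on $d$, such that on each $d$-cell of type $\alpha$ every value in $\alpha^n$ is taken cofinally often. This is possible because the cell has cofinality $\alpha$. For each such cell $C$ and each $u\in\alpha^n$, choose an ultrafilter $D_{C,u}$ on $C$ containing all final segments and the set $\{i\in C:\chi(i)=u\}$.

By Lemma 3.2, the conditions $p$ with $s_p=\chi|e_p$ form a directed family. Extend it to an ultrafilter $\mathcal W$ on the Boolean completion of $\mathbb P$. Let $\dot D$ be a name, not necessarily symmetric, that is forced to be an ultrafilter on $\dot B$ whenever $\dot B$ is a nontrivial Boolean algebra. For $\sigma\in\Sigma$, put $w(\sigma)=1$ if $[\![\sigma\in\dot D]\!]\in\mathcal W$, and $w(\sigma)=0$ otherwise.

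We make $w$ invariant by averaging. Given $t\in\mathrm{St}(e)$ with $t|d=s$, define an ultrafilter $D_t$ on maps $h:e\to I$ by iterated ultrafilter quantifiers. The map $h$ is the identity on $d$. Its other values are chosen in increasing order of $i\in e\setminus d$, with $h(i)$ chosen according to $D_{C,t_i}$, where:

- if $i$ is a root or its parent lies in $d$, then $C$ is the $d$-cell of $i$;
- otherwise, if $j$ is the parent of $i$, then $C$ is the set of children of $h(j)$ of type $\operatorname{tp}(i)$.

In the second case $h(j)$ has already been chosen and lies outside $d$, so $C$ is a $d$-cell.

For $D_t$-almost every $h$ we have $\chi(h(i))=t_i$ for all $i\in e$. Also, almost every $h$ is an isomorphism onto a closed set. The only point to check is the order of two indices in one cell, and the later value is almost always the larger because the ultrafilters contain all final segments.

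By Lemma 3.1(a), such an $h$ extends to some $\pi_h\in\Gamma$. If $e$ supports $\sigma$, then $\pi_h\sigma$ depends only on $h$. Define
$$v(\sigma,t)=\text{the }D_t\text{-almost everywhere value of }w(\pi_h\sigma).$$

**Verification.** The ultrafilter used for $h(i)$ depends on earlier choices only through the value at the parent of $i$. If $e'$ supports $\sigma$, the quantifiers for $e\setminus e'$ are therefore vacuous. This proves property 1.

An element $\pi\in\Gamma$ preserves the order of the quantifiers. It also maps to itself each cell consisting of roots or of children of a member of $d$. So $h\mapsto h\circ\pi|e$ carries $D_{\pi t}$ to $D_t$. This proves property 2.

Suppose $p$ violates property 3, and put $\varepsilon_j=v(\sigma_j,t)$. Choose one $h$ as above with $w(\pi_h\sigma_j)=\varepsilon_j$ for all $j$. The condition $\pi_hp$ has stem $\chi|h[e]$, so it belongs to $\mathcal W$. It therefore has an extension forcing, for every $j$, that $\pi_h\sigma_j\in\dot D$ if and only if $\varepsilon_j=1$. This extension forces every $(\pi_h\sigma_j)^{\varepsilon_j}$ into $\dot D$. But $\pi_h$ fixes $\dot B$, so $\pi_hp$ forces their meet to be $0$, a contradiction.

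**Passing to the limit.** For $\sigma\in\Sigma$ and a support $e\supseteq d$ of $\sigma$, put
$$y_{\sigma,e}=\{n:v(\sigma,g^n_e)=1\}.$$
By property 2, the canonical names satisfy $\pi\dot y_{\sigma,e}=\dot y_{\pi\sigma,\pi[e]}$ for $\pi\in\Gamma$. Hence the set $Y$ of all pairs $(\sigma^G,y_{\sigma,e})$ belongs to $N$.

Let $\mathcal U\in N$ be given by Lemma 5.1. In $N$, define
$$D=\{b\in B:\exists y\in\mathcal U\ (b,y)\in Y\}\ \cup\ \{\neg b:b\in B,\ \exists y\notin\mathcal U\ (b,y)\in Y\}.$$
This set contains $b$ or $\neg b$ for each $b\in B$. It remains to show that finite meets from $D$ are nonzero.

Suppose $\bigwedge_j(\sigma_j^G)^{\varepsilon_j}=0$, where $\{n:v(\sigma_j,g^n_{e_j})=\varepsilon_j\}\in\mathcal U$ for each $j$. Take $p\in G$, with domain containing $d$ and all the $e_j$, that forces this equation and forces $\dot B$ to be a nontrivial Boolean algebra containing the $\sigma_j$. As $\mathcal U$ is nonprincipal, some $n\ge|s_p|$ lies in all these sets. By property 1, $v(\sigma_j,g^n_{e_p})=\varepsilon_j$ for all $j$. The extension of $p$ with stem $g^n_{e_p}$, given by (2), contradicts property 3.

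So $D$ is an ultrafilter on $B$. ∎

## 6. Proofs of Theorems A and B

Assume now that $\delta$ is Mahlo, so that $R$ is stationary in $V$. For any $S$ as in Section 3, Proposition 4.4 and Theorem 5.2 give $V_\delta^N\models\mathrm{ZF}+\mathrm{BPI}$.

**Broad Infinity holds in $V_\delta^N$.** Let $C\in N$ be club in $\delta$. By the $\delta$-cc it contains a club from $V$, so $C\cap R$ is unbounded in $\delta$. Choose $\theta<\delta$ such that $C\cap R\cap\theta$ is infinite. By Proposition 4.6, $C\cap\theta$ has no ladder system in $N$. Now apply Theorem C.

**Proof of Theorem A.** Let $S$ consist of all infinite regular cardinals below $\delta$. Every limit ordinal below $\delta$ has $V$-cofinality some $\alpha\in S$. For an index $i$ of type $\alpha$, the sequence $g_i\in N$ is cofinal in $\alpha$. So every limit ordinal below $\delta$ has cofinality $\omega$ in $N$. By Proposition 4.4, $\delta$ is inaccessible in $N$, and it is thus the least uncountable regular cardinal there.

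Suppose $\mu$ is a normal measure on $\delta$ in $V$. Let $f\in N$ be regressive on $\delta\setminus\{0\}$, with a name $\dot f$ supported by $e$. For $t\in\mathrm{St}(e)$, let $f_t(\xi)$ be the value below $\xi$ forced for $\dot f(\xi)$ by some condition with domain $e$ and stem $t$, or $0$ if there is none. This is well defined by Lemma 3.2.

There are fewer than $\delta$ stems on $e$, so some $A\in\mu$ makes every $f_t$ constant. By Lemma 3.3 and (2), $f(\xi)$ is the eventual value of $f_{g^n_e}(\xi)$ as $n\to\infty$. Hence $f$ is constant on $A$.

Thus every regressive function in $N$ is constant on a set in $\mu$. In particular, every partition of $\delta$ in $N$ indexed by an ordinal below $\delta$ has a piece containing a set in $\mu$. So $\mu$ generates a normal $\delta$-complete ultrafilter in $N$. ∎

**Proof of Theorem B.** Let $S=R$. This is allowed because $\nu(\alpha)=\alpha$ for $\alpha\in R$. Every member of $R$ has cofinality $\omega$ in $N$.

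If $\alpha<\delta$ is uncountable and regular in $V$ and $\alpha\notin R$, then $[\alpha,\alpha^*)$ misses $R$. By Lemma 4.5, $\alpha$ remains regular in $N$. In particular all successor cardinals of $V$ below $\delta$ remain regular. So cardinals below $\delta$ are preserved, and every successor cardinal of $V_\delta^N$ is regular.

In $V_\delta^N$, define without parameters
$$C=\{\theta>0:\text{for no }\gamma<\theta\text{ do the singular limit ordinals in }(\gamma,\theta)\text{ have a ladder system}\}.$$
The singular limit ordinals of this model are those of $V$ together with the members of $R$. On any bounded interval, the former have a ladder system in $V$, and finitely many further ladders can be added to it. By Proposition 4.6, the singular limit ordinals in $(\gamma,\theta)$ therefore have a ladder system exactly when $R\cap(\gamma,\theta)$ is finite.

It follows that $C$ is the set of limit points of $R$ below $\delta$, which is club. Each member of $C$ is a limit point of $K$, so it is either singular in $V$ or a member of $R$. In both cases it is singular in $N$. Thus $C$ witnesses the failure of Mahlo's principle. ∎

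## References

[AB] W. Adkisson and O. Ben-Neria, *On the strength of ultrafilters above choiceless large cardinals and their Prikry forcings*, arXiv:2511.07622.

[ADK] A. W. Apter, I. M. Dimitriou and P. Koepke, *The first measurable cardinal can be the first uncountable regular cardinal at any successor height*, Math. Log. Quart. 60 (2014).

[D] N. Dobrinen, *Forcing in Ramsey theory*, arXiv:1704.03898.

[G] M. Gitik, *All uncountable cardinals can be singular*, Israel J. Math. 35 (1980), 61–88.

[GHK] M. Gitik, Y. Hayut and A. Karagila, *The first measurable can be the first inaccessible cardinal*, arXiv:2401.02757.

[GS] G. Goldberg and G. Sargsyan, *Measures in Nairian models, I*, arXiv:2610.19088.

[H] J. D. Halpern, *The independence of the axiom of choice from the Boolean prime ideal theorem*, Fund. Math. 55 (1964).

[HL] J. D. Halpern and A. Lévy, *The Boolean prime ideal theorem does not imply the axiom of choice*, Proc. Sympos. Pure Math. XIII, Part I (1971), 83–134.

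[J] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[L] P. B. Levy, *Broad Infinity and Generation Principles*, arXiv preprint, first version January 2021.

[MRT] R. Mohammadpour, O. Rajala and S. Thei, *A note on a theorem of Apter*, arXiv:2603.08915.

[R] B. Ransom, *On BPI in symmetric extensions, Part 1*, preprint, 2025.
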